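\documentclass[11pt,letterpaper]{article}

\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{float}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\floatstyle{ruled}
\newfloat{algorithm}{ht}{loa}
\floatname{algorithm}{Algorithm}

\newcommand{\eps}{\varepsilon}
\newcommand{\Reals}{\mathbb{R}}
\newcommand{\iprod}[2]{\langle #1, #2 \rangle}
\DeclareMathOperator{\trace}{Tr}
\DeclareMathOperator{\supp}{supp}

\title{Sparse Sums of Positive Semidefinite Matrices via Determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A sum of $n \times n$ positive semidefinite matrices can be approximated within
a factor $1+\eps$ by reweighting only $O(n/\eps^2)$ of its terms, and the
weights can be found by a deterministic algorithm. This was shown by Batson,
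Spielman and Srivastava for terms of rank one, and by de Carli Silva, Harvey and
Sato for terms of any rank.

We give a short proof of the general theorem, with the same running time. It
follows a product of two determinants, which grows by a factor
$1+\Omega(\eps^2)$ at every step and by at most $81^n$ in total. The only
estimate needed is $\prod_i (1 \pm \lambda_i) \geq 1 \pm \sum_i \lambda_i$. As a
supplement, we show that maximizing such a product, with a charge for each term
used, gives the exact ``twice-Ramanujan'' bound.
\end{abstract}

\section{Introduction}
\label{sec:intro}

To \emph{sparsify} a graph is to replace it by a reweighted subgraph that has
few edges and behaves in nearly the same way. Bencz\'ur and Karger~\cite{BK}
asked that the weights of all cuts be nearly preserved, and Spielman and
Teng~\cite{ST} asked the same of the Laplacian quadratic form. A Laplacian is a
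sum of positive semidefinite matrices, one for each edge, so the second
requirement is a special case of the following problem.

\begin{problem}
\label{prob:main}
The input consists of $n \times n$ positive semidefinite matrices
$B_1,\dotsc,B_m$ with sum $B$, and a number $\eps \in (0,1)$. Find weights
$y \in \Reals_+^m$, few of them nonzero, for which
\begin{equation}
\label{eq:goal}
B ~\preceq~ \sum_i y_i B_i ~\preceq~ (1+\eps) B.
\end{equation}
\end{problem}

For terms of rank one, Spielman and Srivastava~\cite{SS} obtained
$O(n \log n/\eps^2)$ nonzero weights by random sampling. Batson, Spielman and
Srivastava~\cite{BSS} (BSS) removed the logarithm. They add one term at a time,
and trap the spectrum of the partial sum between two moving barriers by
controlling the traces of two inverse matrices. De Carli Silva, Harvey and
Sato~\cite{CHS} extended this method to terms of any rank, and applied the
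result to hypergraphs, to sparsifiers with costs and to semidefinite programs.

Other proofs of linear sparsity have since been found. Allen-Zhu, Liao and
Orecchia~\cite{ALO} use regret minimization over density matrices. Reis and
Rothvoss~\cite{RR} repeatedly delete a constant fraction of the terms by partial
coloring; Lau, Wang and Zhou~\cite{LWZ} simplified and derandomized this
approach, and Vaughn~\cite{Vaughn} gave an elementary randomized version.
Friedland~\cite{Friedland} obtains partial colorings, nonconstructively, by
minimizing a penalized log-determinant barrier. Each of these arguments needs
either a regret bound or a partial coloring theorem, which has its own proof.

\subsection{Our Results}

We give a new proof of the main theorem of~\cite{CHS}. Running times count
arithmetic operations and comparisons.

\begin{theorem}[{\cite[Theorem~3]{CHS}}]
\label{thm:main}
Let $B_1,\dotsc,B_m$ be real symmetric or complex Hermitian positive
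semidefinite $n \times n$ matrices of any rank, and let $\eps \in (0,1)$. A
deterministic algorithm finds, in time $O(mn^3/\eps^2)$, a vector
$y \in \Reals_+^m$ that satisfies~\eqref{eq:goal} and has $O(n/\eps^2)$ nonzero
entries.
\end{theorem}

The proof, in Section~\ref{sec:ascent}, keeps the two barriers of BSS but
measures progress by the product of the determinants of the two slack matrices.
If adding some term increases this product appreciably, we add it. If no term
passes our test, then summing the failed tests shows that advancing the barriers
increases the product. The product is bounded, so the process soon stops. This
also addresses a question in \cite[Section~8]{CHS}, which asks whether a
logarithmic potential can replace that of BSS. It can, if the barriers move
adaptively.

Our algorithm has a larger constant in its sparsity bound than the algorithms
of~\cite{BSS,CHS}. A second short argument, in Section~\ref{sec:penalty},
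recovers their exact tradeoff as an existence statement. It is not needed for
Theorem~\ref{thm:main}.

\begin{theorem}[\cite{BSS,CHS}]
\label{thm:sharp}
Let $B_1,\dotsc,B_m$ be as in Theorem~\ref{thm:main}, with sum $B$, and let
$\tau \in (0,1)$. Some $y \in \Reals_+^m$ with at most $n/\tau^2$ nonzero
entries satisfies
\[
(1-\tau)^2 B ~\preceq~ \sum_i y_i B_i ~\preceq~ (1+\tau)^2 B.
\]
\end{theorem}

Section~\ref{sec:compare} compares these proofs with earlier ones and records
the ideas that we borrow.

\section{Preliminaries}
\label{sec:prelim}

We treat the real and complex cases together. We write $X \preceq Y$ (resp.,
$X \prec Y$) if $Y-X$ is positive semidefinite (resp., positive definite), and
$\supp y$ for the set of indices $i$ with $y_i \neq 0$. For Hermitian $X$ and
$Y$, the number $\iprod{X}{Y} := \trace(XY)$ is real. It is positive if
$X \succ 0$ and $Y \succeq 0$ is nonzero. Recall also that $0 \prec X \preceq Y$
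implies $\det X \leq \det Y$.

We may assume that $B \succ 0$, by the following standard reduction. If $B=0$,
take $y=0$. Otherwise let $J$ index a maximal linearly independent set of
columns of $B$. Every vector is the sum of a vector supported on $J$ and a
vector in $\ker B$, and every $B_i$ vanishes on $\ker B$ because
$0 \preceq B_i \preceq B$. So a real linear combination of the $B_i$ is positive
semidefinite if and only if its $J \times J$ submatrix is, and we may replace
all matrices by these submatrices. The new $B$ is positive definite, since
$\ker B$ contains no nonzero vector supported on $J$.

Think of $\iprod{M^{-1}}{X}$ as the size of $X$ relative to $M$. Our only lemma
says what happens to a product of two determinants when one matrix shrinks and
the other grows.

\begin{lemma}
\label{lem:det}
Let $M,N \succ 0$ and $X,Y \succeq 0$. Put $a := \iprod{M^{-1}}{X}$ and
$b := \iprod{N^{-1}}{Y}$, and suppose that $a<1$. Then $M-X$ and $N+Y$ are
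positive definite, and
\[
\det(M-X) \det(N+Y) ~\geq~ (1-a)(1+b) \det M \det N.
\]
\end{lemma}

\begin{proof}
The eigenvalues $\lambda_i$ of $M^{-1/2} X M^{-1/2}$ are nonnegative and sum to
$a<1$. Hence $M-X \succ 0$ and
$\det(M-X)/\det M = \prod_i (1-\lambda_i) \geq 1-a$. Likewise, the eigenvalues
$\mu_i$ of $N^{-1/2} Y N^{-1/2}$ are nonnegative and sum to $b$, so
$N+Y \succ 0$ and $\det(N+Y)/\det N = \prod_i (1+\mu_i) \geq 1+b$.
\end{proof}

\section{Solving Problem~\ref{prob:main} by Determinant Ascent}
\label{sec:ascent}

Set $\delta := \eps/10$ and $\kappa := 1+3\delta$. Since $\delta < 1/10$, we
have $\kappa \leq 2$ and $\kappa^2 \leq 1+7\delta$. Algorithm~\ref{alg:ascent}
maintains weights $y \in \Reals_+^m$ and a number $s \geq 0$ that locates both
barriers. These determine the lower and upper \emph{slack matrices}
\begin{equation}
\label{eq:slacks}
L := \sum_i y_i B_i - (s-1) B
\qquad\text{and}\qquad
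U := (\kappa^2 s+1) B - \sum_i y_i B_i.
\end{equation}

\begin{algorithm}
\textbf{input:} Matrices $B_1,\dotsc,B_m \succeq 0$ with sum $B \succ 0$, and
$\eps \in (0,1)$.

\smallskip
Start with $y := 0$ and $s := 0$.

\smallskip
While $s < 1/\delta$, form $L$ and $U$ as in~\eqref{eq:slacks} and make one of
two moves.
\begin{itemize}
\item \emph{Add.} If $\iprod{L^{-1}}{B_j} > \kappa \iprod{U^{-1}}{B_j}$ for some
$j$, increase one such $y_j$ by $\alpha := \delta/\iprod{U^{-1}}{B_j}$.
\item \emph{Shift.} Otherwise, increase $s$ by
$\alpha := \delta/\iprod{L^{-1}}{B}$.
\end{itemize}
Return $y/(s-1)$.
\caption{Sparsification by determinant ascent.}
\label{alg:ascent}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Initially $L = U = B \succ 0$. We claim that every move keeps $L$ and $U$
positive definite and multiplies $\det L \det U$ by at least $1+\delta^2$.

In an \emph{Add} move, the strict inequality forces $B_j \neq 0$, so $\alpha$ is
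defined and positive. The matrix $U$ loses $\alpha B_j$ and $L$ gains
$\alpha B_j$, where
\[
\iprod{U^{-1}}{\alpha B_j} = \delta
\qquad\text{and}\qquad
\iprod{L^{-1}}{\alpha B_j} \geq \kappa\delta.
\]
In a \emph{Shift} move, $\iprod{L^{-1}}{B_j} \leq \kappa \iprod{U^{-1}}{B_j}$
for all $j$, and summing over $j$ gives
$\iprod{L^{-1}}{B} \leq \kappa \iprod{U^{-1}}{B}$. The matrix $L$ loses
$\alpha B$ and $U$ gains $\kappa^2 \alpha B$, where
\[
\iprod{L^{-1}}{\alpha B} = \delta
\qquad\text{and}\qquad
\iprod{U^{-1}}{\kappa^2 \alpha B} \geq \kappa\delta.
\]
In either case, by Lemma~\ref{lem:det}, both matrices remain positive definite
and $\det L \det U$ is multiplied by at least
\[
(1-\delta)(1+\kappa\delta) ~=~ 1+(3-\kappa)\delta^2 ~\geq~ 1+\delta^2.
\]
This proves the claim.

Suppose that $s < 1/\delta$ still holds after $t$ moves. Then
$L+U = \bigl(2+(\kappa^2-1)s\bigr) B \preceq 9B$, so both $L$ and $U$ are at
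most $9B$, and
\begin{equation}
\label{eq:count}
(1+\delta^2)^t ~\leq~ \frac{\det L \det U}{(\det B)^2} ~\leq~ 81^n.
\end{equation}
Thus the algorithm stops after $O(n/\delta^2) = O(n/\eps^2)$ moves. Each move
creates at most one nonzero weight.

At the end, $L,U \succ 0$ and $s \geq 1/\delta$, so
\[
B ~\preceq~ \sum_i \frac{y_i}{s-1} B_i ~\preceq~ \frac{\kappa^2 s+1}{s-1} B,
\qquad\text{where}\qquad
\frac{\kappa^2 s+1}{s-1} = \frac{\kappa^2+1/s}{1-1/s}
\leq \frac{1+8\delta}{1-\delta} \leq 1+10\delta.
\]
As $10\delta = \eps$, the output satisfies~\eqref{eq:goal}. The running time is
checked below.
\end{proof}

\subsection{Running Time}

If $m \leq n$, we return the all-ones vector, so assume that $m>n$. The
reduction to $B \succ 0$ takes time $O(mn^2+n^3)$ by Gaussian elimination. A
move forms and inverts $L$ and $U$ and evaluates $O(m)$ inner products, which
takes time $O(n^3+mn^2) = O(mn^2)$. The total is therefore $O(mn^3/\eps^2)$.

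If each $B_i$ has $O(1)$ nonzero entries, as for graphs, a move takes time
$O(n^3+m)$. The same algorithm then attains the bound $O((n^4+mn)/\eps^2)$ of
\cite[Section~4.1]{CHS}.

\section{Solving Problem~\ref{prob:main} by a Penalized Maximum}
\label{sec:penalty}

If no algorithm is required, the barriers need not move at all. We fix them at
their final positions and charge for each term in use.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Assume that $B \succ 0$, and discard any $B_i$ that is zero. Put
$\ell := (1-\tau)^2$ and $u := (1+\tau)^2$. In this proof
$\kappa := (1+\tau)/(1-\tau)$, so that $u = \kappa^2 \ell$. For
$y \in \Reals_+^m$, write
\[
A := \sum_i y_i B_i, \qquad L := A - \ell B, \qquad U := uB - A,
\qquad
F(y) := (1-\tau^2)^{\lvert \supp y \rvert} \det L \det U.
\]
The set of $y \in \Reals_+^m$ with $L,U \succeq 0$ is compact. On this set $F$
is upper semicontinuous, because the support of a vector cannot shrink under a
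small perturbation. Let $y$ maximize $F$ there. Since $F$ is positive at the
all-ones vector, we have $L,U \succ 0$ at $y$. Define the positive numbers
$p_i := \iprod{U^{-1}}{B_i}$ and $q_i := \iprod{L^{-1}}{B_i}$. Maximality has
three consequences.

\begin{enumerate}
\item \emph{For every $i$, we have $q_i \leq \kappa p_i$.} Otherwise, increase
$y_i$ by $a/p_i$, where $a := \tau/(1+\tau)$. By Lemma~\ref{lem:det}, the new
vector is feasible and $\det L \det U$ is multiplied by more than
$(1-a)(1+\kappa a) = 1/(1-\tau^2)$. The support grows by at most one, so $F$
increases.

\item \emph{If $y_i>0$, then $p_i = q_i$.} Indeed, the derivative of $\log F$
with respect to $y_i$ is $q_i-p_i$.

\item \emph{If $y_i>0$, then $y_i p_i \geq \tau$.} Otherwise, let
$a := y_i p_i = y_i q_i < \tau$ and set $y_i$ to zero. By Lemma~\ref{lem:det},
the new vector is feasible and $\det L \det U$ is multiplied by at least
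$1-a^2 > 1-\tau^2$. The support shrinks by one, so $F$ increases.
\end{enumerate}

Let $S := \sum_i y_i p_i$. By the second fact,
$S = \iprod{U^{-1}}{A} = \iprod{L^{-1}}{A}$. Since $A+U = uB$ and
$A-L = \ell B$, the first fact gives
\[
S+n ~=~ u \sum_i p_i ~\geq~ \kappa \ell \sum_i q_i ~=~ \kappa (S-n).
\]
Hence $S \leq n(\kappa+1)/(\kappa-1) = n/\tau$. By the third fact,
$\lvert \supp y \rvert \leq S/\tau \leq n/\tau^2$.
\end{proof}

\section{Comparing the Determinant with Earlier Potentials}
\label{sec:compare}

From BSS we take the two barriers that advance at slightly different speeds, and
the idea of summing a test over all terms. From~\cite{CHS} we take the
observation that, for a term of higher rank, a trace can stand in for the
largest eigenvalue.

The difference lies in what must be maintained. In~\cite{BSS,CHS}, every
iteration adds a term and also moves both barriers by amounts fixed in advance.
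For this to be safe, $\trace L^{-1}$ and $\trace U^{-1}$ must stay small (there
$B=I$). That takes one lemma for each barrier, proved with the
Sherman--Morrison--Woodbury formula and involving $L^{-2}$ or $U^{-2}$, and a
third lemma to show that some term meets both conditions.

Algorithm~\ref{alg:ascent} needs no bound on these traces. Each step is scaled
so that the matrix that shrinks loses relative size exactly $\delta$. When an
eigenvalue is close to a barrier the step may be very short, but the determinant
gains the same factor. Moreover, the two moves are mirror images, so one
calculation covers both. No factor $\log n$ appears in~\eqref{eq:count} because
the gap between the barriers grows only by a constant factor during the whole
run.

Counting steps by the growth of a determinant is a classical idea. It is related
to Karmarkar's potential method~\cite{Karmarkar}, and appears in coordinate
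ascent for optimal designs and enclosing
ellipsoids~\cite{Wynn,Fedorov,Khachiyan}. Reading off bounds on leverage scores
from a local maximum of a determinant, as in Section~\ref{sec:penalty}, is also
familiar; see~\cite{Fedorov,BMV}. Those arguments use a single determinant and
do not aim at the two-sided bound~\eqref{eq:goal}.

The closest use of our potential that we know is Friedland's~\cite{Friedland}.
He optimizes the same two-sided log-determinant with a quadratic penalty, uses
John's theorem and second-order optimality to get a partial coloring, and then
iterates. His theorem can preserve additional linear equations exactly, which
ours does not do, but his proof yields no efficient algorithm. In
Section~\ref{sec:penalty} the penalty is on the support itself, and one
maximization suffices. Self-concordant barriers, of which $-\log\det$ is the
basic example, have also been used to sparsify sums in general convex cones, by
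Saunderson~\cite{Saunderson} and in work of Liu that we know only through the
account in~\cite{Friedland}.

\end{document}
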